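\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\A{{\mathscr A}}
\def\B{{\mathscr B}}
\def\Diff{\operatorname{Diff}}
\def\rank{\operatorname{rank}}

\begin{document}

\title[Intersections without eigenvalues]{Local dynamics of intersections:\\ a proof without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seigal and Yakovenko, extending a theorem of Arnold, proved that when a formal subvariety is moved by a finitely generated commutative group of formal diffeomorphisms, its finite intersection multiplicities with a fixed subvariety are bounded. Their proof and its later versions rest on a spectral analysis of the action on jets.

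We give a one-page proof in which no eigenvalue appears. Variation of constants and one linear dependence replace the Jordan decomposition, the ordering of monomials and the algebra of quasipolynomials. Iterations and flows are treated together, and the only theorems quoted are Nakayama's lemma and Hilbert's basis theorem.
\end{abstract}

\maketitle

\section{Multiplicities along an orbit}

\subsection{Iterations of one germ}
Let $F$ be the germ of a biholomorphism of $(\C^d,0)$, and let $X,Y$ be germs of submanifolds of complementary dimensions. How high can the contact between $F^n(X)$ and $Y$ become? The model case is the index of a fixed point, which measures the contact of a graph with the diagonal. Shub and Sullivan \cite{SS} showed that this index is bounded along the iterates of a $C^1$ map, provided that the point is isolated as a fixed point of every iterate.

Arnold \cite{A} bounded the multiplicities of $F^n(X)\cap Y$ for general $X$ and $Y$, again assuming that all the intersections are isolated. His tool was the Skolem--Mahler--Lech theorem. No such bound exists for non-invertible germs, where the growth can be arbitrarily fast \cite{G}.

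\subsection{Group actions and the known proofs}
Seigal and Yakovenko \cite{SY} replaced the number theory by a Noetherian argument. This allowed them to admit non-isolated intersections, flows and several commuting generators. Binyamini \cite{B} then treated Lie groups with finitely many components, and Rib\'on \cite{R} all groups whose Zariski closure is finite dimensional.

The proof in \cite{SY} has two halves, as does the shorter version of it that can be extracted from \cite{B}. The first half shows that finite codimensions are bounded in any family of ideals whose generators have Taylor coefficients in a Noetherian ring of functions. The second half, which contains all the dynamics, produces such a ring. To do so, one
\begin{enumerate}
 \item triangularizes the linear part of each generator and orders the monomials so that the action on jets of every order is triangular;
 \item computes the spectra of these actions and places them all in one finitely generated semigroup;
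 \item finds the powers, and separately the exponentials, of the operators on jets from their Jordan decompositions;
 \item assembles the results into an algebra of quasipolynomials.
\end{enumerate}
In \cite{R} the ring is the coordinate ring of an algebraic group, obtained through the theory of pro-algebraic groups.

We keep the first half and need none of the steps (1)--(4). The Taylor coefficients of each degree come from those of lower degree by a single integration or summation in time. So it suffices to know that the algebra generated by the time and the linear part is closed under this operation, and that follows from one linear dependence.

\subsection{Definitions and notation}
Let $R=\C[[x_1,\dots,x_d]]$, $d\ge1$, with maximal ideal $\m$. The $d$-tuples of series from $\m$ with invertible linear part form the group $\Diff[[\C^d,0]]$. It acts on $R$ by the automorphisms $g^*f=f\circ g$, which preserve the powers of $\m$. Each Taylor coefficient of a composition is a polynomial in the Taylor coefficients of its factors.

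A \emph{one-parameter group} $\{g^t\}$ will mean one of the following.
\begin{itemize}
 \item The iterates $g^t=F^t$, $t\in\Z$, of a map $F\in\Diff[[\C^d,0]]$.
 \item The flow $g^t=\mathrm e^{tv}$, $t\in\C$, of a formal vector field $v$ with components in $\m$. Its Taylor coefficients are entire in $t$, and $\frac{\mathrm d}{\mathrm dt}g^t=v\circ g^t$.
\end{itemize}
As in \cite{SY}, a subgroup $G\subset\Diff[[\C^d,0]]$ is called \emph{finitely generated} if it is generated by finitely many one-parameter groups $\{g_1^t\},\dots,\{g_r^t\}$, say $p$ of the first kind and $q$ of the second. If $G$ is commutative, then all its elements have the form
\begin{equation}\label{word}
 G(t)=g_1^{t_1}\circ\cdots\circ g_r^{t_r},\qquad t=(t_1,\dots,t_r)\in T=\Z^p\times\C^q.
\end{equation}

Formal subvarieties $X,Y$ are given by ideals $I,J\subset R$, which we do not require to be radical. The \emph{intersection multiplicity} of $g^{-1}(X)$ and $Y$ is
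\[
 \mu(g)=\dim_\C R/(g^*I+J)\le+\infty.
\]

We quote two theorems \cite[Proposition 2.6, Corollary 7.7]{AM}. \emph{Nakayama's lemma}: a finitely generated module $Q$ over a local ring with maximal ideal $\m$ is zero if $\m Q=Q$. \emph{Hilbert's basis theorem}: a finitely generated commutative algebra over a field is Noetherian. All our algebras of functions contain the constants.

\subsection{The main result}

\begin{Thm}[{\cite[Theorem 1]{SY}}]\label{thm:main}
For every finitely generated commutative subgroup $G\subset\Diff[[\C^d,0]]$ and every pair of formal subvarieties $X,Y$, the set of finite values of $\mu$ on $G$ is bounded.
\end{Thm}

\begin{Cor}
The same holds for germs of holomorphic maps and subvarieties in $(\C^d,0)$, and for germs of $C^\infty$ maps and finitely generated ideals in $(\R^d,0)$.
\end{Cor}

\begin{proof}
The rings of holomorphic and of smooth germs are local, and their maximal ideals are generated by the coordinates. Lemma~\ref{lem:jet} below therefore holds in them with the same proof. It shows that the multiplicity is determined by jets, so it does not change when all the data are replaced by their Taylor series.
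\end{proof}

\subsection{Attribution}
Lemma~\ref{lem:jet} is standard, and its combination with minors goes back to \cite[Lemma 1]{A}; see also \cite[Lemma 3]{SY} and \cite[\S2.3]{B}. The appeal to Noetherianity in \S\ref{sec:proof} is the idea of \cite{SY}. Passing from one-parameter groups to their products by multiplying out coefficients is done in \cite[\S3.1]{B}.

The statement of Lemma~\ref{lem:coef} is a version of \cite[Lemma 2]{A} and \cite[Lemma 5]{SY} that does not mention the spectrum. What we contribute is its proof through Lemma~\ref{lem:int}. The devices in that proof are classical ones from linear differential equations: variation of constants, and the inversion of an operator with constant coefficients on a finite-dimensional space of functions. For maps tangent to the identity, computing the coefficients of iterates by repeated summation is also well known; see, e.g., \cite[\S4]{O}.

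\section{Multiplicity and finite jets}

\begin{Lem}\label{lem:jet}
For an ideal $K\subset R$ and an integer $m\ge0$,
\[
 \dim R/K\le m\iff\dim R/(K+\m^{m+1})\le m.
\]
\end{Lem}

\begin{proof}
The implication from left to right is clear. Conversely, the numbers $n_k=\dim R/(K+\m^k)$ satisfy $0=n_0\le n_1\le\dots\le n_{m+1}\le m$. Hence $n_k=n_{k+1}$ for some $k\le m$, that is, $K+\m^k=K+\m^{k+1}$. Nakayama's lemma for $Q=(K+\m^k)/K$ gives $\m^k\subset K$, so $\dim R/K=n_k\le m$.
\end{proof}

\section{Taylor coefficients as functions of time}

Fix a one-parameter group $\{g^t\}$ and let $M_t$ be the matrix of the linear part of $g^t$, so that $M_{t+s}=M_sM_t$. Let $\A$ be the algebra of functions of $t$ generated by $t$ itself and the entries of $M_t$ and $M_{-t}$. Put
\[
 \delta c(t)=c(t+1)-c(t)\quad\text{for iterates},\qquad
 \delta c(t)=c'(t)\quad\text{for flows}.
\]
For flows we consider only entire functions $c$. In both cases, a function killed by a power of $\delta$ is a polynomial in $t$.

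\subsection{An algebra closed under integration}

\begin{Lem}\label{lem:int}
If $\delta c\in\A$, then $c\in\A$.
\end{Lem}

\begin{proof}
For some $n$, the function $\delta c$ lies in the finite-dimensional space $W\subset\A$ of polynomials of degree $\le n$ in the generators. A translation $t\mapsto t+s$ turns each generator into a linear combination of generators and constants, so it preserves $W$. Hence $\delta W\subset W$ (for flows, take the limit of difference quotients).

The functions $\delta c,\delta^2c,\dots$ thus all lie in $W$ and are linearly dependent. Solving a nontrivial relation for its lowest term, we get
\[
 \delta^jc=\delta^j\bigl(\kappa_1\delta c+\dots+\kappa_l\delta^lc\bigr),\qquad \kappa_i\in\C.
\]
The bracket belongs to $\A$, and $c$ differs from it by a polynomial in $t$.
\end{proof}

\subsection{Variation of constants}

\begin{Lem}\label{lem:coef}
All Taylor coefficients of $g^t$ belong to $\A$.
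\end{Lem}

\begin{proof}
Write the generator, $F$ or $v$, as $Lx+N(x)$, where $N$ has only terms of degree $\ge2$. Then $M_t=L^t$, resp.\ $M_t=\mathrm e^{tL}$, and $Lg^t+N\circ g^t$ equals $g^{t+1}$, resp.\ $\frac{\mathrm d}{\mathrm dt}g^t$. Therefore $h_t=M_{-t}\,g^t$ satisfies
\[
 \delta h_t=L^{-1}M_{-t}\,(N\circ g^t),\qquad\text{resp.}\qquad
 \delta h_t=M_{-t}\,(N\circ g^t).
\]
Suppose that the coefficients of $g^t$ of degree $<k$ lie in $\A$. This is true for $k=1$, since $g^t(0)=0$. As $N$ starts in degree $2$, the coefficients of degree $k$ in $N\circ g^t$ are polynomials in these. So the coefficients of degree $k$ in $\delta h_t$ lie in $\A$. By Lemma~\ref{lem:int} so do those of $h_t$, and hence those of $g^t=M_th_t$. The lemma follows by induction on $k$.
\end{proof}

\section{Proof and discussion}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $\B$ be the algebra of functions on $T$ generated by the $r$ algebras $\A$ of the groups $\{g_i^{t_i}\}$. It is finitely generated. By Lemma~\ref{lem:coef} and \eqref{word}, it contains all Taylor coefficients of $G(t)^*f$, for every $f\in R$. Write $\mu(t)=\mu(G(t))$ and $S=\{t\in T:\mu(t)<+\infty\}$.

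Take $s\in S$, and put $m=\mu(s)$ and $E=R/\m^{m+1}$. Choose finitely many $u_a\in I$ and $w_b\in J$ spanning the images of $I$ and $J$ in $E$. The $m$-jets of the series $G(t)^*u_a$ and $w_b$ are the columns of a matrix $C(t)$ with entries in $\B$, and they span the image of $G(t)^*I+J$ in $E$. By Lemma~\ref{lem:jet},
\[
 \mu(t)\le m\iff\rank C(t)\ge\dim E-m.
\]
So $C$ has a minor $D_s\in\B$ of order $\dim E-m$ such that
\[
 D_s(s)\ne0,\qquad\text{and}\qquad D_s(t)\ne0\implies\mu(t)\le\mu(s).
\]
By Hilbert's basis theorem, the ideal of $\B$ generated by all $D_s$, $s\in S$, is generated by finitely many of them, $D_{s_1},\dots,D_{s_n}$. For any $t\in S$ we have $D_t(t)\ne0$, hence $D_{s_i}(t)\ne0$ for some $i$. Therefore $\mu(t)\le\max_i\mu(s_i)$. \qed

\subsection{Extensions}
Commutativity was used only to write the elements of $G$ in the form \eqref{word}. Also, the matrix $C(t)$ may have several independently moving groups of columns. The same proof therefore gives the following statement, which includes \cite[Theorem 2]{SY}.

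\begin{Thm}\label{thm:words}
Let $I_1,\dots,I_k\subset R$ be ideals, and let $G_1(t),\dots,G_k(t)$ be products of the form \eqref{word}, whose factors need not commute. Then the finite values of
\[
 \dim R\big/\bigl(G_1(t^{(1)})^*I_1+\dots+G_k(t^{(k)})^*I_k\bigr),
\]
as $t^{(1)},\dots,t^{(k)}$ vary independently, are bounded. \qed
\end{Thm}

A virtually polycyclic group is a product of finitely many cyclic subgroups, so Rib\'on's bound for such groups is a special case. The role of words of bounded length was identified in \cite{R}, where they characterize the finite dimensional groups.

\subsection{The basis theorem cannot be avoided}
Theorem~\ref{thm:main} implies the set-theoretic form of Hilbert's theorem, even when $G$ is linear and $X,Y$ are smooth. In this sense every proof has to contain it.

\begin{Ex}
Let $P_1,P_2,\dots$ be polynomials on $\C^q$. Choose positive integers $n_1<n_2<\cdots$ with $n_k\ge\deg P_k$. In the coordinates $(u,y,z)\in\C\times\C^q\times\C$, put
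\[
 G(t)(u,y,z)=(u,y+tu,z),\qquad
 X=\Bigl\{z=\sum_ku^{n_k}P_k(y/u)\Bigr\},\qquad Y=\{y=0,\ z=0\}.
\]
Then $\mu(t)$, $t\in\C^q$, is the order of the series $\sum_kP_k(t)u^{n_k}$ in $u$. Its finite values are bounded exactly when finitely many of the $P_k$ have the same common zeros as the whole sequence.
\end{Ex}

\section*{Appendix. Dependence on parameters}

The appendix to the arXiv version of \cite{SY} outlines a further statement (Theorem~4 there), that the bound is locally uniform when the generators depend analytically on parameters. We have not included it because, as stated, it is false.

Let $f(x)=\lambda x+x^2$ with $\lambda$ near $1$, let $F(x,y)=(f(x),y)$, and let $X=Y=\{x=y\}$. Then $\mu(F^n)$ is the order of $f^n(x)-x$ at the origin. Take $\lambda=\mathrm e^{2\pi\mathrm i/n}$. The iterate $f^n$ is a polynomial of degree $2^n$ with linear part $x$, so $f^n(x)=x+cx^k+\cdots$ with $c\ne0$ and $2\le k<+\infty$. Comparing the coefficients of $x^k$ in $f\circ f^n=f^n\circ f$ gives $\lambda c=\lambda^kc$, so $n$ divides $k-1$. Thus $n+1\le\mu(F^n)<+\infty$, while $\lambda\to1$ as $n\to\infty$. This does not affect Theorem~\ref{thm:main}, in which the group is fixed.

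\end{document}
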